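\documentclass[12pt]{amsart}
\usepackage{amsfonts,amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\dv}{\operatorname{div}}
\newcommand{\lmu}{\underline{\mu}}
\newcommand{\umu}{\overline{\mu}}
\newcommand{\urho}{\overline{\rho}}

\begin{document}

\title[3D density-dependent Navier-Stokes]{A short proof of global solvability for 3D inhomogeneous Navier-Stokes equations with density-dependent viscosity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Huang and Wang proved that the inhomogeneous Navier-Stokes equations with density-dependent viscosity in a bounded three-dimensional domain have a unique global strong solution if $\|\nabla u_0\|_{L^2}$ is small. The density may be large and may vanish. We give a short proof of this theorem that uses no time-weighted estimates. Two norms of the solution are shown to be nonincreasing, and an explicit function of these two norms decreases at a rate that dominates $\|\nabla u\|_{L^\infty}$.

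\medskip
\noindent AMS: 35Q35, 35B65, 76D03
\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega\subset\mathbb R^3$ be a bounded smooth domain. The density $\rho$, velocity $u$ and pressure $P$ of an inhomogeneous incompressible fluid filling $\Omega$ obey
\begin{equation}\label{ns}
\left\{\begin{aligned}
&\rho_t+\dv(\rho u)=0,\\
&(\rho u)_t+\dv(\rho u\otimes u)-\dv(2\mu(\rho)d)+\nabla P=0,\\
&\dv u=0,\\
&u|_{\partial\Omega}=0,\qquad (\rho,u)|_{t=0}=(\rho_0,u_0),
\end{aligned}\right.
\end{equation}
where $d=\frac12[\nabla u+(\nabla u)^T]$. The hypothesis on the viscosity is
\begin{equation}\label{mu}
\mu\in C^1[0,\infty),\qquad \mu\ge\lmu>0 .
\end{equation}

For constant viscosity and positive density, the theory goes back to Kazhikhov \cite{Ka} and Ladyzhenskaya-Solonnikov \cite{LS}. With vacuum allowed, Simon \cite{Si} constructed global weak solutions, Choe-Kim \cite{ChoeKim} local strong solutions, and Craig-Huang-Wang \cite{CHW} global strong solutions for small velocities.

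For variable viscosity, global weak solutions are found in Lions \cite{Li}. The local strong theory is due to Cho-Kim \cite{CK}. We take it as our starting point, in the same form as in \cite{HW}.

\begin{theorem}[Cho-Kim]\label{local}
Suppose that
\begin{equation}\label{data}
0\le\rho_0\in W^{1,q},\quad 3<q<\infty,\qquad u_0\in H^1_{0,\sigma}\cap H^2,
\end{equation}
and that for some $(P_0,g)\in H^1\times L^2$,
\begin{equation}\label{compat}
-\dv\big(\mu(\rho_0)[\nabla u_0+(\nabla u_0)^T]\big)+\nabla P_0=\rho_0^{1/2}g .
\end{equation}
Then \eqref{ns} has a unique strong solution on a maximal interval $[0,T^*)$, $0<T^*\le\infty$. For all $T<T^*$ and $1\le r<q$ it satisfies
\begin{equation}\label{class}
\begin{aligned}
&\rho\in C([0,T];W^{1,q}),\qquad \rho_t\in C([0,T];L^q),\\
&\nabla u,\,P\in C([0,T];H^1)\cap L^2(0,T;W^{1,r}),\\
&\sqrt\rho\,u_t\in L^\infty(0,T;L^2),\qquad u_t\in L^2(0,T;H^1_0).
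\end{aligned}
\end{equation}
If $T^*<\infty$, then
\begin{equation}\label{blowup}
\sup_{0\le t<T^*}\big(\|\nabla\rho(t)\|_{L^q}+\|\nabla u(t)\|_{L^2}\big)=\infty .
\end{equation}
\end{theorem}

Our purpose is to give a simpler proof of the following theorem of Huang-Wang \cite[Theorem 1.2]{HW}; see also Zhang \cite{Zh}.

\begin{theorem}\label{main}
Let $(\rho_0,u_0)$ satisfy \eqref{data}, \eqref{compat} and $0\le\rho_0\le\urho$. Put
$$\umu=\sup_{[0,\urho]}\mu,\qquad M=\|\nabla\mu(\rho_0)\|_{L^q}.$$
There is $\epsilon_0>0$, depending only on $\Omega,q,\urho,\umu,\lmu$ and $M$, such that if
\begin{equation}\label{small}
\|\nabla u_0\|_{L^2}\le\epsilon_0,
\end{equation}
then \eqref{ns} has a unique global strong solution, and \eqref{class} holds for all $T<\infty$ and $1\le r<q$.
\end{theorem}

The difficulty is to make $\int_0^T\|\nabla u\|_{L^\infty}dt$ small, uniformly in $T$, without any dependence on $\|u_0\|_{H^2}$ or $\|g\|_{L^2}$. In \cite{HW} this is done by Hoff's method of time weights \cite{Ho}. The basic energy inequality is followed by four Gronwall arguments, for $\nabla u$ with weights $1$ and $t$ and for $\sqrt\rho\,u_t$ with weights $t$ and $t^2$. The time integral is then split at $t=1$. He-Li-L\"u \cite{HLL} and Cai-L\"u-Peng \cite{CLP}, who treat the whole space and exterior domains, also go through three levels of energy estimates, with a power weight near $t=0$ and an exponential weight for large $t$.

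We replace this hierarchy by one Lyapunov function. Set
\begin{equation}\label{XYZ}
X=\|\sqrt{2\mu(\rho)}\,d\|_{L^2},\qquad Y=\|\sqrt\rho\,u_t\|_{L^2},\qquad Z=\|\sqrt{2\mu(\rho)}\,d_t\|_{L^2}.
\end{equation}
The first observation is that, for small $X$, testing the momentum equation with $u_t$ gives not only $(X^2)'\le-Y^2$ but also the inequality
$$Y^2\le 2XZ$$
at almost every fixed time. Consequently the crude bound $CY^2Z$ for the nonlinear terms in the equation for $u_t$ can be absorbed by the dissipation $Z^2$. Thus $(Y^2)'\le -Z^2$, however large $Y$ may be. The second observation is that
$$\Psi=X+\frac{XY}{X+Y}\qquad\text{satisfies}\qquad \|\nabla u\|_{L^\infty}\le -C\Psi'.$$
Since $\Psi\le2X$ regardless of $Y$, one integration gives the required bound. The basic energy inequality, time weights, decay estimates and the splitting of the time interval are not needed.

\begin{remark}
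The Stokes estimate, the testing of the momentum equation and of its time derivative with $u_t$, and the use of \eqref{blowup} come from \cite{CK,HW}. Absorbing nonlinear terms by interpolation against a small lower norm is a familiar device; see for instance Guo-Wang \cite{GW}. Dividing an energy inequality by a power of the higher norm, which is the effect of the second term of $\Psi$, goes back to Foias-Guillop\'e-Temam \cite{FGT}. Our contribution is the way the estimates are closed, through $Y^2\le2XZ$ and $\Psi$. We have not found this argument in the literature.
\end{remark}

Section 2 fixes notation and proves the Stokes estimate. Theorem \ref{main} is proved in Section 3.

\section{Preliminaries}

We write $\int f\,dx$ for the integral over $\Omega$, and $L^r$, $W^{k,r}$, $H^k$, $H^1_0$ for the usual spaces on $\Omega$. The space $H^1_{0,\sigma}$ is the closure in $H^1$ of the divergence-free fields in $C_0^\infty(\Omega)$. For $u\in H^1_{0,\sigma}$ one has $2\int|d|^2dx=\int|\nabla u|^2dx$. The inequalities of H\"older, Poincar\'e and Sobolev are used without comment.

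We need two classical estimates. The first is Cattabriga's \cite[Theorem IV.6.1]{Ga}: if $2\le r<\infty$, $u\in W^{2,r}\cap H^1_{0,\sigma}$ and $\pi\in W^{1,r}$, then
\begin{equation}\label{catt}
\|u\|_{W^{2,r}}+\|\nabla\pi\|_{L^r}\le C(\Omega,r)\|-\Delta u+\nabla\pi\|_{L^r}.
\end{equation}
The second is Ne\v cas's \cite[Chapter I, Proposition 1.2]{Te}: if $P\in L^2$ and $\int P\,dx=0$, then
\begin{equation}\label{necas}
\|P\|_{L^2}\le C(\Omega)\|\nabla P\|_{H^{-1}}.
\end{equation}

The next lemma is a qualitative form of an estimate in \cite{CK,HW}. We include its proof, which follows theirs.

\begin{lemma}\label{stokes}
Let $3<q<\infty$ and $2\le r<q$. Let $\mu\in W^{1,q}$ satisfy $\lmu\le\mu\le\umu$ and $\|\nabla\mu\|_{L^q}\le K$. If $u\in W^{2,r}\cap H^1_{0,\sigma}$, $P\in W^{1,r}$ and $-\dv(2\mu d)+\nabla P=F$, then
$$\|u\|_{W^{2,r}}\le C\|F\|_{L^r},\qquad C=C(\Omega,q,r,\lmu,\umu,K).$$
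\end{lemma}

\begin{proof}
Normalize $P$ by $\int P\,dx=0$ and put $\pi=P/\mu$. Testing with $u$ and then using \eqref{necas}, we get
\begin{equation}\label{low}
\|\nabla u\|_{L^2}+\|\pi\|_{L^2}\le C\|F\|_{L^2}.
\end{equation}
Let $1/s=1/r-1/q$. Since $q>3$, the embedding $W^{1,r}\subset L^s$ is compact. In particular $\pi\in W^{1,r}$, and the equation reads
$$-\Delta u+\nabla\pi=\mu^{-1}\big(F+2d\,\nabla\mu-\pi\nabla\mu\big).$$
So \eqref{catt} gives
$$\|u\|_{W^{2,r}}+\|\pi\|_{W^{1,r}}\le C\big(\|F\|_{L^r}+\|\nabla u\|_{L^s}+\|\pi\|_{L^s}\big).$$
By compactness, $\|f\|_{L^s}\le\eta\|f\|_{W^{1,r}}+C_\eta\|f\|_{L^2}$ for every $\eta>0$. Apply this to $\nabla u$ and $\pi$ with $\eta$ small, and use \eqref{low}.
\end{proof}

\section{Proof of Theorem \ref{main}}

Let $(\rho,u,P)$ be the maximal solution of Theorem \ref{local}. Subsection 3.1 contains the estimates, and Subsection 3.2 the continuity argument. From now on $\mu$ stands for $\mu(\rho)$, and $C$ denotes constants that depend only on $\Omega,q,\urho,\umu,\lmu,M$.

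\subsection{A Priori Estimates}

Besides \eqref{XYZ}, we use the notation
$$N=u\cdot\nabla u,\qquad L(t)=\int_0^t\|\nabla u\|_{L^\infty}\,ds .$$
The momentum equation is then
\begin{equation}\label{mom}
\rho u_t+\rho N-\dv(2\mu d)+\nabla P=0 .
\end{equation}

By \eqref{class}, $u\in L^1_{loc}([0,T^*);C^1(\overline\Omega))$. Its flow $\Phi_t$ therefore consists of volume-preserving diffeomorphisms of $\overline\Omega$ with $|\nabla\Phi_t^{-1}|\le e^{L(t)}$. Both $\rho$ and $\mu$ are constant along the flow. Hence $0\le\rho\le\urho$, $\lmu\le\mu\le\umu$, $\mu_t=-u\cdot\nabla\mu$, and
\begin{equation}\label{transport}
\|\nabla\rho(t)\|_{L^q}\le e^{L(t)}\|\nabla\rho_0\|_{L^q},\qquad \|\nabla\mu(t)\|_{L^q}\le e^{L(t)}M .
\end{equation}
In particular, $X$ is comparable to $\|u\|_{H^1}$, and $Z$ to $\|u_t\|_{H^1}$.

We also record that for every $T<T^*$,
\begin{equation}\label{timereg}
d,\ N,\ \mu d,\ \rho N\in H^1(0,T;L^2),
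\end{equation}
with time derivatives given by the product rule. Indeed, $u$ lies in $C([0,T];H^2)\cap H^1(0,T;H^1)$, so $d$ and $N$ lie in $H^1(0,T;L^2)\cap L^\infty(0,T;L^6)$. Moreover $\rho,\mu$ are bounded and $\rho_t,\mu_t\in L^\infty(0,T;L^3)$.

In the rest of this subsection we fix $T<T^*$ and assume that
\begin{equation}\label{boot}
X(t)+L(t)\le\delta\qquad\text{for }0\le t\le T.
\end{equation}
The constant $\delta\in(0,1]$ depends only on $\Omega,q,\urho,\umu,\lmu,M$. It is decreased once in each of the next three lemmas, and the constants $C$ do not depend on it. By \eqref{transport}, $\|\nabla\mu\|_{L^q}\le eM$ on $[0,T]$. The inequalities in the lemmas hold for almost every $t\in(0,T)$.

\begin{lemma}\label{elliptic}
Under \eqref{boot},
\begin{equation}\label{ell}
X\le C\|u\|_{H^2}\le CY,\qquad \|\nabla u\|_{L^\infty}\le CY^{1/3}Z^{2/3}.
\end{equation}
\end{lemma}

\begin{proof}
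Let $r_0=\min\{\frac{q+3}2,\frac{18}5\}\in(3,q)$. For $r=2$ and $r=r_0$ we have
$$\|N\|_{L^r}\le\|u\|_{L^6}\|\nabla u\|_{L^{6r/(6-r)}}\le CX\|u\|_{W^{2,r}} .$$
For small $\delta$, Lemma \ref{stokes} applied to \eqref{mom} thus gives $\|u\|_{W^{2,r}}\le C\|\rho u_t\|_{L^r}$. The case $r=2$ is the first claim. The case $r=r_0$ gives
$$\|\nabla u\|_{L^\infty}\le C\|\rho u_t\|_{L^{18/5}}\le C\|\rho u_t\|_{L^2}^{1/3}\|\rho u_t\|_{L^6}^{2/3}\le CY^{1/3}Z^{2/3}.\qedhere$$
\end{proof}

\begin{lemma}\label{first}
Under \eqref{boot}, $X^2$ is absolutely continuous on $[0,T]$, and
\begin{equation}\label{Xineq}
Y^2\le2XZ,\qquad (X^2)'\le-Y^2 .
\end{equation}
\end{lemma}

\begin{proof}
Put $I=\int2\mu\,d:d_t\,dx$. Testing \eqref{mom} with $u_t$, and differentiating $X^2$ with the help of \eqref{timereg}, we find
$$I=-Y^2-\int\rho N\cdot u_t\,dx,\qquad \frac12(X^2)'=I+\int\mu_t|d|^2dx .$$
By \eqref{ell},
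\begin{align*}
\Big|\int\rho N\cdot u_t\,dx\Big|&\le C\|u\|_{L^6}\|\nabla u\|_{L^3}Y\le CXY^2,\\
\Big|\int\mu_t|d|^2dx\Big|&\le\|u\|_{L^6}\|\nabla\mu\|_{L^3}\|d\|_{L^4}^2\le CXY^2 .
\end{align*}
For small $\delta$ each of these is at most $\frac14Y^2$. Hence $I\le-\frac34Y^2$ and $(X^2)'\le-Y^2$. Finally, $\frac34Y^2\le|I|\le XZ$ by the Cauchy-Schwarz inequality.
\end{proof}

\begin{lemma}\label{second}
Under \eqref{boot}, $Y^2$ is absolutely continuous on $[0,T]$ after modification on a null set, and
\begin{equation}\label{Yineq}
(Y^2)'\le-Z^2 .
\end{equation}
\end{lemma}

\begin{proof}
Differentiating \eqref{mom} in time and testing with $u_t$ gives
\begin{equation}\label{identity}
\begin{aligned}
\frac12(Y^2)'+Z^2={}&-\frac12\int\rho_t|u_t|^2dx-\int\rho_tN\cdot u_t\,dx\\
&-\int\rho N_t\cdot u_t\,dx-2\int\mu_t\,d:d_t\,dx=:\sum_{i=1}^4J_i .
\end{aligned}
\end{equation}
To justify this in the class \eqref{class}, write $f^h=f(\cdot+h)$ and $D_hf=(f^h-f)/h$ for small $h>0$. Apply $D_h$ to \eqref{mom} and test with $w=D_hu\in H^1(0,T;H^1_{0,\sigma})$. Since $D_h(\rho u_t)=\rho^hw_t+(D_h\rho)u_t$, we obtain
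\begin{align*}
\frac12\frac d{dt}\int\rho^h|w|^2dx=\int\Big(&\frac12\rho_t^h|w|^2-(D_h\rho)\,u_t\cdot w\\
&-D_h(\rho N)\cdot w-2D_h(\mu d):\nabla w\Big)dx .
\end{align*}
As $h\to0$, we have $w\to u_t$ in $L^2(0,T;H^1)$, while $\rho^h\to\rho$ and $\rho_t^h,D_h\rho\to\rho_t$ in $C([0,T];L^q)$. By \eqref{timereg}, the right side converges in $L^1(0,T)$. Hence $Y^2\in W^{1,1}(0,T)$ and \eqref{identity} holds.

By \eqref{ell}, $\|u\|_{L^\infty}+\|\nabla u\|_{L^6}\le CY$ and $\|N\|_{H^1}\le C\|u\|_{H^2}^2\le CY^2$. In $J_1$ and $J_2$ we use $\rho_t=-\dv(\rho u)$ and integrate by parts. Recalling that $X\le1$, we get
\begin{align*}
|J_1|&\le\int\rho|u||u_t||\nabla u_t|\,dx\le C\|u\|_{L^\infty}YZ\le CY^2Z,\\
|J_2|&\le C\|u\|_{L^3}\|\nabla(N\cdot u_t)\|_{L^{3/2}}\le CX\|N\|_{H^1}\|u_t\|_{H^1}\le CY^2Z,\\
|J_3|&\le C\big(\|u_t\|_{L^6}\|\nabla u\|_{L^3}+\|u\|_{L^\infty}\|\nabla u_t\|_{L^2}\big)Y\le CY^2Z,\\
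|J_4|&\le C\|u\|_{L^\infty}\|\nabla\mu\|_{L^3}\|d\|_{L^6}Z\le CY^2Z .
\end{align*}
Since $Y^2\le2XZ$, the right side of \eqref{identity} is at most $CXZ^2$. This is at most $\frac12Z^2$ for small $\delta$.
\end{proof}

The constant $\delta$ is now fixed. The next step uses only the scalar inequalities just proved.

\begin{theorem}\label{lyapunov}
There is $C_0\ge1$, depending only on $\Omega,q,\urho,\umu,\lmu,M$, such that \eqref{boot} implies
\begin{equation}\label{key}
X(t)+L(t)\le C_0X(0)\qquad\text{for }0\le t\le T.
\end{equation}
\end{theorem}

\begin{proof}
By \eqref{Xineq}, $X$ is nonincreasing. If it vanishes at some time, then $u=0$ and $X+L$ is constant from that time on. By continuity we may therefore assume that $X>0$ on $[0,T]$. The inequality $X\le CY$ holds everywhere, since both sides are continuous. So $X$ and $Y$ are positive and absolutely continuous, with
$$-X'\ge\frac{Y^2}{2X},\qquad -Y'\ge\frac{Z^2}{2Y}.$$
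The function $\Psi=X+\dfrac{XY}{X+Y}$ satisfies
$$X\le\Psi\le2X,\qquad \frac{\partial\Psi}{\partial X}\ge1,\qquad \frac{\partial\Psi}{\partial Y}=\frac{X^2}{(X+Y)^2}\ge\frac{X^2}{CY^2}.$$
Using $a+b\ge a^{2/3}b^{1/3}$ for $a,b\ge0$, and then \eqref{ell}, we find
$$-\Psi'\ge\frac1C\Big(\frac{Y^2}{X}+\frac{X^2Z^2}{Y^3}\Big)\ge\frac1C\,Y^{1/3}Z^{2/3}\ge\frac1{C_1}\|\nabla u\|_{L^\infty},$$
where $C_1\ge1$ has the same dependence as $C$. Thus $C_1\Psi+L$ is nonincreasing, and
$$X(t)+L(t)\le C_1\Psi(t)+L(t)\le C_1\Psi(0)\le2C_1X(0).\qedhere$$
\end{proof}

\subsection{Proof of Theorem \ref{main}}

\begin{proof}
Take
$$\epsilon_0=\frac{\delta}{2C_0\sqrt{\umu}} .$$
Since $X(0)^2\le\umu\|\nabla u_0\|_{L^2}^2$, condition \eqref{small} gives $X(0)\le C_0X(0)\le\delta/2$.

The function $X+L$ is continuous on $[0,T^*)$ and starts at $X(0)<\delta$. If it reached $\delta$ at a first time $T<T^*$, then \eqref{boot} would hold, and \eqref{key} would give $X(T)+L(T)\le\delta/2$, a contradiction. Hence $X+L<\delta\le1$ on $[0,T^*)$. By \eqref{transport},
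$$\|\nabla u(t)\|_{L^2}\le\lmu^{-1/2},\qquad\|\nabla\rho(t)\|_{L^q}\le e\|\nabla\rho_0\|_{L^q}\qquad\text{for }0\le t<T^*.$$
This rules out \eqref{blowup}, so $T^*=\infty$. Uniqueness, and the regularity \eqref{class} for every finite $T$, are part of Theorem \ref{local}.
\end{proof}

\begin{remark}
The proof also yields $\int_0^\infty\|\nabla u\|_{L^\infty}dt\le C\|\nabla u_0\|_{L^2}$. Moreover $Y\le CZ$, so \eqref{ell} and \eqref{Yineq} give $\|u(t)\|_{H^2}\le CY(0)e^{-t/C}$. Exponential decay is known \cite{HLL,CLP}. Here it is a consequence of the argument and plays no part in it.
\end{remark}

\end{document}
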